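\documentclass[aip]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\la}{\lambda}
\newcommand{\Sp}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Critical packing of a soliton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find exactly the largest number of solitons that a KdV soliton gas with a given spectral support can place in an interval of length $L$. It is determined by a Chebyshev problem for Blaschke products. For large $L$ it equals $\kappa_{cr}L+\pi^{-2}\log 2\,\log L+O(1)$ if the support reaches zero, and $\kappa_{cr}L+O(1)$ otherwise, where $\kappa_{cr}$ is the density of the soliton condensate. The condensate is therefore not the densest gas on finite intervals. We also determine, up to logarithmic terms, how many solitons are needed to synthesise an arbitrary gas on an interval.
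\end{abstract}

\maketitle

\section{Introduction}

Large irregular ensembles of solitons, known as soliton gases, are a basic example of integrable turbulence \cite{zakharov09}. Their kinetic theory was founded by Zakharov \cite{zakharov71} and extended to dense gases by El \cite{el03}. They have since been observed in the ocean, in water tanks and in optical fibres (see the review \cite{review}). In a dense gas the solitons overlap strongly, and it is natural to ask how many of them a given region can hold. We answer this question for the Korteweg--de Vries (KdV) equation
\be\label{kdv}
u_t-6uu_x+u_{xxx}=0 .
\ee

A soliton of (\ref{kdv}) corresponds to an eigenvalue $\la=-\eta^2$ of the operator $\mathcal L=-\partial_{xx}^2+u$. Throughout the paper the spectral parameters $\eta$ lie in a set $\Sp\subset[0,1]$ which is a finite union of closed intervals of positive length. The number of solitons in a spatial interval $I$ is
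\be\label{count}
n(u;I)=\#\{\hbox{negative eigenvalues of $\mathcal L$ on $I$ with Dirichlet conditions}\}.
\ee
For a homogeneous gas, $n(u;I)/|I|$ tends to the integrated density of states $\kappa$ as $|I|\to\infty$.

An upper bound for $\kappa$ was obtained by El \cite{el16} from the non-negativity of the variance of the wave field. For a gas with spectrum concentrated at $\eta_0$ it reads $\kappa\le\eta_0/3$. The later spectral theory \cite{et20,kt21,cert23} gives a stronger constraint on the density of states $f$,
\be\label{constraint}
\int_\Sp G(\eta,\mu)f(\mu)\,d\mu\le\eta,\qquad G(z,\mu)=\log\left|\frac{z+\mu}{z-\mu}\right| ,
\ee
from which critical densities were computed by Congy, Carr, Roberti and El \cite{ccre24}. Equality in (\ref{constraint}) on $\Sp$ defines the soliton condensate, which is regarded as the densest gas with support $\Sp$. We denote its density by $\kappa_{cr}=\kappa_{cr}(\Sp)$. For $\Sp=[0,1]$ the condensate is $u\equiv-1$ and $\kappa_{cr}=1/\pi$.

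These bounds concern averages over an infinite length. Less is known for finitely many solitons. Doyon \cite{doyon} has recently assigned positions to the solitons of a multi-soliton solution and shown that they obey an exclusion inequality related to (\ref{constraint}). Under assumptions on the spectrum and on the density, these positions describe the field at large scales. For the nonlinear Schr\"odinger equation, the most compact two- and three-soliton pulses have been sought numerically \cite{span}.

Our main result is an exact bound for (\ref{count}), valid for every realisation of the gas, every interval and every moment of time. For $N\ge1$ put
\be\label{LN}
L_N=\max_{a_1,\dots,a_N>0}\ \min_{z\in\Sp\cup\{0\}}\Lambda(z),\qquad
\Lambda(z)=\frac1z\sum_{j=1}^N G(z,a_j),\qquad \Lambda(0)=\sum_{j=1}^N\frac2{a_j}.
\ee
Let $n_{\max}(L)$ be the largest value of $n(u;I)$ with $|I|=L$, over all multi-soliton potentials with spectral parameters in $\Sp$ and all their locally uniform limits. We prove in Section III that
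\be\label{main1}
n_{\max}(L)\ge N\quad\hbox{if and only if}\quad L>L_N .
\ee
In Section IV we deduce that, as $L\to\infty$,
\be\label{main2}
n_{\max}(L)=
\begin{cases}
\displaystyle \kappa_{cr}L+\frac{\log2}{\pi^2}\,\log L+O(1), & 0\in\Sp,\\[2mm]
\kappa_{cr}L+O(1), & 0\notin\Sp .
\end{cases}
\ee
The leading term is the known condensate value. The exact law (\ref{main1}) and the correction terms in (\ref{main2}) are, to our knowledge, new. They show that a gas whose spectrum reaches zero can exceed the condensate count by an unbounded amount, with a coefficient independent of $\Sp$. As a by-product we show in Section V that $n(u;I)$ is, up to logarithmic terms, the least number of solitons needed to reproduce the field on $I$.

Below, $C$ and $c$ denote positive constants that may change from line to line. They, and the constants in $O(1)$, depend at most on $\Sp$.

\section{Spectral description of a soliton gas on an interval}

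\subsection{Multi-soliton potentials: auxiliary spectrum}

We recall some standard facts \cite{TS,marchenko,kotani08}. An $M$-soliton potential is specified by numbers $0<\eta_1<\dots<\eta_M$ and arbitrary real phases $x_1,\dots,x_M$. The equation $\mathcal L\psi=-z^2\psi$ has the solution
\be\label{psi}
\psi(x,z)=e^{zx}\prod_{i=1}^M\big(z-\mu_i(x)\big),
\ee
where the points $\mu_i(x)$ of the auxiliary spectrum satisfy
\be\label{linear}
e^{2\eta_j(x-x_j)}\prod_{i=1}^M(\mu_i-\eta_j)=(-1)^j\prod_{i=1}^M(\mu_i+\eta_j),\qquad j=1,\dots,M .
\ee
The $\mu_i(x)$ are real, distinct and smooth, and $\mu_i'>0$. The numbers $-\mu_i^2(x)$ with $\mu_i(x)<0$ are the negative Dirichlet eigenvalues on $(x,\infty)$. Those with $\mu_i(x)>0$ are the negative Dirichlet eigenvalues on $(-\infty,x)$.

In terms of Marchenko's measure $\sigma=\sum_i\mu_i'(x)\,\delta_{\mu_i(x)}$ at the point $x$,
\be\label{weyl}
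\frac{\psi_x}{\psi}=z+\int\frac{d\sigma(\zeta)}{\zeta-z}.
\ee
The Wronskian $\psi_x(x,z)\psi(x,-z)-\psi(x,z)\psi_x(x,-z)$ equals $2z\prod_j(\eta_j^2-z^2)$. Hence
\be\label{secular}
\prod_{j=1}^M\frac{\eta_j^2-z^2}{\mu_j^2-z^2}=1+\int\frac{d\sigma(\zeta)}{\zeta^2-z^2}.
\ee
The right-hand side increases with $z^2$ between its poles. Therefore the $|\mu_i|$, arranged in increasing order, lie in the successive cells $[\eta_{j-1},\eta_j]$, where $\eta_0=0$.

We call $x$ \emph{generic} if no $\mu_i(x)$ equals $0$ or $\pm\eta_j$. Each open cell then contains exactly one $|\mu_i(x)|$. Non-generic points are zeros of $\psi(\cdot,0)$ or $\psi(\cdot,\pm\eta_j)$, so they are isolated.

\subsection{Soliton gas and the number of solitons}

Let $X_\Sp$ be the set of locally uniform limits of multi-soliton potentials with all $\eta_j\in\Sp$ and any number of solitons. We regard every $u\in X_\Sp$ as a realisation of a soliton gas, and make no assumption of randomness or homogeneity. Such limits were studied by Lundina and Marchenko, and the KdV flow extends to them by continuity \cite{marchenko,kotani08}. Since the flow preserves the $\eta_j$, a bound valid on $X_\Sp$ holds at all times.

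Imposing a Dirichlet condition at one point lowers the number of negative eigenvalues by $0$ or $1$. In particular, if $u$ is set to zero outside $I$, the resulting pulse has between $n(u;I)$ and $n(u;I)+2$ bound states. Thus (\ref{main2}) also holds when solitons are counted by cutting out a portion of the gas and letting it disperse, as in \cite{cert23,doyon}.

Let $I=[0,L]$, and let $\varphi(x,\la)$ solve $\mathcal L\varphi=\la\varphi$ with $\varphi=0$, $\varphi_x=1$ at $x=0$. By Sturm's theorem, $n(u;I)$ is the number of zeros of $\varphi(\cdot,0)$ in $(0,L)$. For an $M$-soliton potential, expressing $\varphi$ through $\psi(x,\pm z)$ gives
\be\label{P}
e^{Lz}P(z)-e^{-Lz}P(-z)=2z\,\varphi(L,-z^2)\prod_{j=1}^M(\eta_j^2-z^2),\qquad
P(z)=\prod_{i=1}^M\big(\mu_i(L)-z\big)\big(\mu_i(0)+z\big).
\ee

\subsection{Soliton condensate}

The kernel $G$ is the Green function of the half-plane $\re z>0$. For a measure $\nu$ on $(0,\infty)$ we write $G\nu(z)=\int G(z,\mu)\,d\nu(\mu)$. The condensate is the positive measure $f_c$ on $\Sp$ such that $Gf_c(\eta)=\eta$ on $\Sp$, and $\kappa_{cr}$ is its total mass \cite{kt21,cert23}. It is the density of states, at negative energies, of the finite-gap potentials with spectrum $\{-\eta^2:\eta\in\Sp\}\cup[0,\infty)$. The imaginary part of their quasi-momentum is
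\be\label{V}
V(z)=\re z-Gf_c(z).
\ee
This function is positive and harmonic in $\Omega=\{\re z>0\}\setminus\Sp$ and vanishes continuously on $\partial\Omega$. The difference $V-\re z$ is bounded.

For $\Sp=[a,b]$ the finite-gap potential is a cnoidal wave, and $\kappa_{cr}=b/(2K(m))$ with $m=a^2/b^2$, where $K$ is the complete elliptic integral. This value is at most $b/\pi$ and tends to zero logarithmically as $a\to b$.

\section{Critical packing of solitons}

\subsection{The extremal problem}

Given $0<a_1\le\dots\le a_N$, put
\[
q(z)=\prod_{j=1}^N(a_j-z),\qquad B(z)=\frac{q(z)}{q(-z)} .
\]
Then $|B(z)|=e^{-z\Lambda(z)}$ for $z>0$, so (\ref{LN}) is a weighted Chebyshev--Zolotarev problem for the Blaschke product $B$. We need its alternation property, which follows from a classical type of perturbation argument (cf.\ \cite{achieser,fenton}).

We first check that the maximum in (\ref{LN}) exists. Replacing an $a_j>1$ by $1$ increases $\Lambda$ on $[0,1]$, so we may take $a_j\le1$. Temporarily allow $a_j=0$, in which case $\Lambda(0)=\infty$. For each $z$, $\Lambda(z)$ is then a continuous map from $[0,1]^N$ to $[0,\infty]$. Its infimum over $z$ is upper semicontinuous and so attains a maximum, which is finite because $\Sp$ is an infinite set. No $a_j$ vanishes at a maximiser. Indeed, moving the vanishing ones to a small positive value keeps $\Lambda(0)$ above the maximum and adds at least a positive constant to $\Lambda$ on $(0,1]$.

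Fix a maximiser and set $a_0=0$, $a_{N+1}=1$. We claim that each of the $N+1$ intervals $[a_j,a_{j+1}]$ contains a point $z_j\in\Sp\cup\{0\}$ with $\Lambda(z_j)=L_N$. Suppose that one of them does not. Then $\Lambda>L_N$ on the part of $\Sp\cup\{0\}$ in a closed neighbourhood of that interval, and this persists under small changes of the $a_i$. Outside the neighbourhood we can strictly increase all finite values of $\Lambda$, as follows.

If $j=0$, move $a_1$ slightly to the right. If $j=N$, move $a_N$ slightly to the left. If $0<j<N$, replace $(a_j,a_{j+1})$ by $(a_j/t,\,ta_{j+1})$ with $t>1$ close to $1$. This keeps the product $p$ of the pair fixed and increases its sum $s$, while outside the interval
\[
G(z,a_j)+G(z,a_{j+1})=\log\frac{z^2+p+sz}{z^2+p-sz},\qquad \frac2{a_j}+\frac2{a_{j+1}}=\frac{2s}p .
\]
In each case the minimum of $\Lambda$ becomes larger than $L_N$, a contradiction.

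Since $\Lambda(a_j)=\infty$, and $\Lambda$ is strictly increasing on $[0,a_1)$, we conclude that
\be\label{alt}
0=z_0<a_1<z_1<a_2<\dots<a_N<z_N,\qquad z_1,\dots,z_N\in\Sp .
\ee
The function $\Xi(z)=e^{L_Nz}B(z)$ therefore satisfies
\be\label{Xi}
|\Xi|\le1\ \hbox{ on }\Sp,\qquad \Xi(z_j)=(-1)^j,\qquad \Xi'(0)=L_N-\sum_{j=1}^N\frac2{a_j}=0 .
\ee
Adding a zero at $1$ increases $\Lambda$ by at least $2$ on $[0,1]$, so $L_{N+1}\ge L_N+2$.

\subsection{Upper bound for the number of solitons}

We now show that $n(u;I)\le N-1$ whenever $u\in X_\Sp$ and $|I|\le L_N$. The inequality $n(u;I)\ge N$ is stable under small changes of $u$ and of the endpoints of $I$. It is therefore enough to consider an $M$-soliton potential with $M\ge1$ on an interval $I=[0,L]$ such that $L<L_N$, both endpoints are generic and $\varphi(L,0)\ne0$. Write $n=n(u;I)$.

The number of positive zeros of the polynomial $P$ in (\ref{P}), counted with multiplicity, is
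\[
Z=\#\{i:\mu_i(L)>0\}+\#\{i:\mu_i(0)<0\}.
\]
The Dirichlet problems on $(-\infty,0)$ and $(L,\infty)$ together have $2M-Z$ negative eigenvalues. Hence $n+2M-Z\le M$, that is,
\be\label{nZ}
n\le Z-M .
\ee
Put $E(z)=e^{2Lz}P(z)/P(-z)$. By (\ref{P}),
\[
E(0)=E(\eta_1)=\dots=E(\eta_M)=1,\qquad E'(0)=\frac{2\varphi(L,0)}{P(0)}\prod_j\eta_j^2 .
\]
The sign of $\varphi(L,0)$ is $(-1)^n$ and that of $P(0)$ is $(-1)^{Z-M}$. So $E'(0)>0$ if equality holds in (\ref{nZ}).

Since $L<L_N$, we can choose $a_1,\dots,a_N>0$ with $\Lambda>L$ on $\Sp\cup\{0\}$. After a small perturbation, no $a_j$ is a zero of $P$. The comparison function $E_*(z)=e^{2Lz}B^2(z)$ then satisfies $E_*(\eta_j)<1$ for $j\ge1$, $E_*(0)=1$ and $E_*'(0)<0$. Consider the polynomial
\be\label{R}
R(z)=P(z)q^2(-z)-P(-z)q^2(z)=P(z)\,q^2(-z)\left(1-\frac{E_*(z)}{E(z)}\right).
\ee
At $\eta_1,\dots,\eta_M$ it is non-zero and has the sign of $P$. If $E'(0)>0$, the same is true just to the right of $z=0$. Moreover $R$ is odd, of degree at most $2M+2N-1$, so it has at most $M+N-1$ positive roots.

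We count these roots cell by cell. Each cell $(\eta_{j-1},\eta_j)$ contains exactly two zeros of $P(z)P(-z)$, one from each end of $I$. Suppose that $R$ has the sign of $P$ at both ends of the cell.

(i) If exactly one of the two zeros belongs to $P(z)$, then $P$ changes sign across the cell. So does $R$, and it has a root there.

(ii) If both belong to $P(z)$, then $P$ has the same sign at the two ends. The factor $P(-z)$ has this sign throughout the cell, because it does not vanish there and $E(\eta_j)=1$. At a zero $\zeta$ of $P$, the value $R(\zeta)=-P(-\zeta)q^2(\zeta)$ has the opposite sign. So $R$ has a root on each side of $\zeta$.

If $n=Z-M$, this applies to all cells. Then $R$ has at least $Z=M+n$ positive roots. If $n\le Z-M-1$, we have no information at the left end of the first cell. This costs at most one root, and at least $Z-1\ge M+n$ roots remain. In both cases
\[
M+n\le M+N-1 .
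\]
The total number $M$ of solitons cancels, and $n\le N-1$ as claimed.

\subsection{The densest configuration}

Take the maximiser $a_1,\dots,a_N$ and the alternation points (\ref{alt}). Let $u_N$ be the $N$-soliton potential with
\be\label{extremal}
\eta_j=z_j,\qquad x_j=0,\qquad j=1,\dots,N .
\ee
It belongs to $X_\Sp$.

By (\ref{Xi}), the numbers $a_i$ satisfy equations (\ref{linear}) at $x=L_N/2$. Put $p(z)=\prod_i(\mu_i(L_N/2)-z)$. The odd polynomial $p(z)q(-z)-p(-z)q(z)$ has degree at most $2N-1$ and vanishes at $z_1,\dots,z_N$, so it is zero. Since $q(z)$ and $q(-z)$ are coprime, $p=q$. Thus the auxiliary spectrum at $L_N/2$ is $\{a_i\}$. In the same way, the auxiliary spectrum at $-L_N/2$ is $\{-a_i\}$.

Translate $[-L_N/2,L_N/2]$ to $[0,L_N]$. For this interval $P=(-1)^Nq^2$ and $E=\Xi^2$. Then $E'(0)=0$ by (\ref{Xi}), and (\ref{P}) gives $\varphi(L_N,0)=0$.

Each $\mu_i(x)$ changes sign inside the interval, so $\psi(x,0)$ has $N$ zeros there. It does not vanish at the ends. By Sturm's separation theorem, $\varphi(\cdot,0)$ has at least $N-1$ zeros in $(0,L_N)$. Together with the zero at $L_N$, this gives $n(u_N;[0,L])\ge N$ for every $L>L_N$. The proof of (\ref{main1}) is complete.

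For example, let $\Sp=[0,1]$ and $N=1$. The extremal potential is $-2\,\mathrm{sech}^2x$, and $L_1=2y$, where $y\tanh y=1$. So $L_1\approx2.4$, whereas the condensate $u\equiv-1$ needs the length $\pi$.

\section{Finite-size correction to the critical density}

We now derive (\ref{main2}). In this section $L=L_N$ and $N$ is large. We use standard potential theory \cite{ransford}. The idea of studying the preimage of $[-1,1]$ under the extremal function comes from the theory of Chebyshev polynomials \cite{csz}.

On the imaginary axis $|\Xi|=1$. On large semicircles in $\re z\ge0$ we have $|\Xi|\ge1$, because $G(z,a)\le2a\,\re z/|z-a|^2$. By Rouch\'e's theorem, $\Xi$ takes each value in $(-1,1)$ exactly $N$ times in $\re z>0$. By (\ref{Xi}) it does so once in each interval $(z_{j-1},z_j)$. The preimage of $[-1,1]$ thus consists of $N$ real bands with disjoint interiors. The $j$-th band contains $a_j$, and the bands cover $\Sp$.

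Let $g(w)=\log|w+\sqrt{w^2-1}|\ge0$ be the Green function of $\mathbb C\setminus[-1,1]$ with pole at infinity, and put $U=g\circ\Xi$. The function $U$ is subharmonic in $\re z>0$ and vanishes on the bands. Its Riesz measure $\nu$ is the pull-back of the equilibrium measure of $[-1,1]$, so it has mass one on each band. By (\ref{alt}), a component of $(0,\infty)\setminus\Sp$ contains at most one $a_j$, and so meets at most three bands. The part $\nu_{out}$ of $\nu$ outside $\Sp$ therefore has mass at most $C$.

Using the last relation in (\ref{Xi}), we have on the imaginary axis
\be\label{theta}
U(ik)=F(\theta(k)),\qquad F(\theta)=g(e^{i\theta}),\qquad
\theta(k)=2\sum_{j=1}^N\left(\frac k{a_j}-\arctan\frac k{a_j}\right).
\ee
The phase $\theta$ is increasing and convex for $k\ge0$. The function $F$ is even, periodic and bounded, and $F(\theta)\le C|\theta|^{1/2}$. Its mean value is $\log2$, since $g(w)-\log|w|$ is harmonic in $|w|>1$ and equals $\log2$ at infinity.

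For fixed $N$ the difference $U-L\,\re z$ is bounded. The Riesz representation gives
\be\label{riesz}
U=L\,\re z+\Pi-G\nu,\qquad
\Pi(\eta)=\frac2\pi\int_0^\infty\frac{\eta\,F(\theta(k))}{\eta^2+k^2}\,dk\quad(\eta>0),
\ee
where $\Pi$ is the Poisson integral of the boundary values (\ref{theta}). In particular $0\le\Pi\le C$, and $G\nu=L\eta+\Pi$ on $\Sp$.

Let $\omega$ be the harmonic measure of $\Sp$ in $\Omega$, extended by $1$ to $\Sp$. It is the potential $G\beta$ of a positive measure $\beta$ on $\Sp$. By the symmetry of $G$,
\[
\int G\nu\,d\beta=\int\omega\,d\nu=N+O(1),\qquad
\int\eta\,d\beta=\int Gf_c\,d\beta=\int\omega\,df_c=\kappa_{cr}.
\]
Hence
\be\label{sumrule}
N=\kappa_{cr}L+\int\Pi\,d\beta+O(1).
\ee
If $0\notin\Sp$, the measure $\beta$ is finite, and $N=\kappa_{cr}L+O(1)$.

Now let $0\in\Sp$. In a small quarter-disc $0<\arg z<\pi/2$ at the origin, the bounded harmonic function $\omega-1+\frac2\pi\arg z$ vanishes on both straight sides. It extends harmonically to a full disc by reflection. The density of $\beta$ near zero, which is $1/\pi$ times the modulus of the normal derivative of $\omega$, is therefore $2/(\pi^2\eta)+O(1)$. So
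\be\label{beta}
\int\Pi\,d\beta=\frac2{\pi^2}\int_0^1\Pi(\eta)\frac{d\eta}\eta+O(1).
\ee
The same reflection applies to $V$. As $V$ is positive in the quarter-disc, its expansion starts with a positive multiple of $\mathrm{Im}\,z^2$. Thus $ck^2\le V(ke^{i\pi/4})\le Ck^2$ for small $k>0$.

Next we locate the scale at which $F(\theta(k))$ begins to oscillate. The bounded function $U-LV$ is subharmonic in $\Omega$, with boundary values between $0$ and $\max F$. It becomes harmonic when $G\nu_{out}$ is added. The maximum principle gives
\[
-G\nu_{out}\le U-LV\le\max F .
\]
On the ray $z=ke^{i\pi/4}$ the kernel $G(z,\mu)$ is bounded by an absolute constant, so $U=LV+O(1)$ there.

On the same ray $\log|\Xi|=\sum_j\tau(k/a_j)$, where $\tau(t)=\sqrt2\,t-G(te^{i\pi/4},1)$. We have $\tau(0)=0$ and
\[
\tau'(t)=\frac{\sqrt2\,t^2(1+t^2)}{1+t^4},\qquad \frac{d}{dt}\,2(t-\arctan t)=\frac{2t^2}{1+t^2}.
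\]
The ratio of these derivatives lies between $1/\sqrt2$ and $\sqrt2$. Hence so does $\log|\Xi(ke^{i\pi/4})|/\theta(k)$. Since $g(w)=\log|w|+O(1)$ for $|w|\ge1$, we obtain, for small $k$,
\[
cLk^2-C\le\theta(k)\le C(Lk^2+1).
\]
Thus $1\le\theta(k_0)\le C$ at $k_0=A/\sqrt L$, where $A$ is a sufficiently large constant depending only on $\Sp$.

By convexity, $\theta(k)\le Ck/k_0$ for $k\le k_0$. Therefore $F(\theta(k))\le C(k/k_0)^{1/2}$ for all $k>0$, and
\be\label{small}
\Pi(\eta)\le C(\eta/k_0)^{1/2}.
\ee
For $\eta\ge k_0$, write $\Pi(\eta)-\log2$ as the Poisson integral of $F-\log2$. The range $k<k_0$ contributes $O(k_0/\eta)$. In the range $k>k_0$ take $\theta$ as the variable of integration. The weight $\eta/[(\eta^2+k^2)\theta'(k)]$ is decreasing, and it is at most $k_0/\eta$ because $\theta'(k_0)\ge1/k_0$. The function $F-\log2$ has a bounded primitive. Integration by parts then gives
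\be\label{large}
|\Pi(\eta)-\log2|\le Ck_0/\eta .
\ee

By (\ref{small}) and (\ref{large}), $\int_0^1\Pi\,d\eta/\eta=\log2\,\log(1/k_0)+O(1)$. Substituting in (\ref{beta}) and (\ref{sumrule}), we find
\be\label{NL}
N=\kappa_{cr}L_N+\frac{\log2}{\pi^2}\log L_N+O(1).
\ee
By (\ref{main1}), $n_{\max}(L)=N$ for $L_N<L\le L_{N+1}$. The main terms in (\ref{main2}) increase with $L$, so both lines of (\ref{main2}) follow.

For $\Sp=[0,1]$, relation (\ref{NL}) reads
\[
L_N=\pi N-\frac{\log2}{\pi}\log N+O(1),
\]
whereas the condensate needs the length $\pi N$. Dividing (\ref{main2}) by $L$ recovers $\kappa\le\kappa_{cr}$ for every homogeneous gas in $X_\Sp$.

\section{Number of solitons needed to synthesise a gas}

Soliton gases are realised in practice as multi-soliton solutions \cite{review,ccre24}. Let $X=X_{[0,1]}$. For $u\in X$, let $N_\eps(u;I)$ be the least number of solitons in a multi-soliton potential that differs from $u$ by at most $\eps$ on $I$. We show that, for $L=|I|\ge2$ and $0<\eps\le L^{-2}$,
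\be\label{main3}
n(u;I)-1\le N_\eps(u;I)\le n(u;I)+C\log L\,\log(1/\eps),
\ee
with an absolute constant $C$. This is a nonlinear analogue of the Landau--Pollak dimension theorem for band-limited signals \cite{lp}. The fluid-cell projection of \cite{doyon} gives a local approximation by discarding solitons, under the assumptions mentioned in the Introduction. We allow the $\eta_j$ to change, and need no such assumptions.

We use Marchenko's inverse theorem \cite{marchenko,kotani08}: every positive measure with $M$ atoms is the measure $\sigma$, at a given point, of a unique $M$-soliton potential. By (\ref{secular}), $\eta_M\le1$ if and only if
\be\label{class}
\mathrm{supp}\,\sigma\subset(-1,1),\qquad\int\frac{d\sigma(\zeta)}{1-\zeta^2}\le1 .
\ee
Expanding the Riccati equation for (\ref{weyl}) at large $z$ gives $u=-2\int d\sigma$ and $u_x=4\int\zeta\,d\sigma$. So (\ref{class}) implies $\int d\sigma\le1$ and $|u_x|\le4$.

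Take $I=[0,L]$. Formula (\ref{P}), applied on $[0,x]$, and the interlacing property give $|k\varphi(x,k^2)|\le1$ for real $k$. This function of $k$ is entire, of exponential type at most $x$. The Phragm\'en--Lindel\"of and Bernstein inequalities give
\be\label{phi}
|k\varphi(x,k^2)|\le e^{x|\mathrm{Im}\,k|},\qquad|\varphi(x,0)|\le x .
\ee
These bounds hold for any choice of the origin and extend by continuity to all $u\in X$.

It follows that at most one Dirichlet eigenvalue on $I$ lies in $[-L^{-2},L^{-2}]$. Otherwise a non-zero combination $\chi$ of two eigenfunctions would satisfy $\chi(0)=\chi'(0)=0$ and $\|\mathcal L\chi\|\le L^{-2}\|\chi\|$ in $L^2(I)$. By (\ref{phi}), $\chi$ is recovered from $\mathcal L\chi$ by a Volterra operator with kernel bounded by $|x-y|$. This gives $\|\chi\|\le\frac12L^2\|\mathcal L\chi\|$, a contradiction. By the min-max principle,
\be\label{stable}
|n(u;I)-n(v;I)|\le1\qquad\hbox{if }u\in X\hbox{ and }\sup_I|u-v|\le L^{-2}.
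\ee
An $N$-soliton potential $v$ has $n(v;I)\le N$, so the lower bound in (\ref{main3}) follows.

For the upper bound we need a comparison formula. Let $u,v\in X$ be multi-soliton potentials whose measures $\sigma_u,\sigma_v$ at $x=0$ agree on $\zeta<0$. The Weyl function of the Dirichlet problem on $(0,\infty)$ is (\ref{weyl}) with $\re z<0$. So the spectral measures $\rho_u,\rho_v$ have the same atoms, and for $\la=k^2>0$
\[
d(\rho_u-\rho_v)=\frac{2k^2}\pi\left[\int\frac{d(\sigma_u-\sigma_v)(\zeta)}{\zeta^2+k^2}\right]dk .
\]
Fix $x\in I$. In the Gelfand--Levitan theory \cite{levitan} one has $\varphi_u(x,k^2)=\int k^{-1}\sin ky\;d\alpha_u(y)$, where $\alpha_u=\delta_x+K_u(x,y)\,dy$ on $[0,x]$. Here $K_u(x,x)=\frac12\int_0^xu$, and for $0\le y\le x$
\[
K_u(x,y)+\int Q_u(y,y')\,d\alpha_u(y')=0,\qquad
Q_u(y,y')=\int\frac{\sin\sqrt\la y\,\sin\sqrt\la y'}{\la}\,d(\rho_u-\rho_0),
\]
with $\rho_0$ the spectral measure of the zero potential. Integrate this equation against $\alpha_v$, integrate the equation for $v$ against $\alpha_u$, and subtract. The result is $K_u(x,x)-K_v(x,x)=-\int\varphi_u\varphi_v\,d(\rho_u-\rho_v)$, that is,
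\be\label{compare}
\int_0^x(u-v)\,dy=-\int_{\zeta\ge0}h\,d(\sigma_u-\sigma_v),\qquad
h(\zeta)=\frac4\pi\int_0^\infty\frac{k^2\varphi_u\varphi_v}{\zeta^2+k^2}\,dk .
\ee
Since $\varphi_u\varphi_v$ is even in $k$, for $\zeta>0$ we have
\[
h(\zeta)=h(0)-\frac{2\zeta}\pi\int_{-\infty}^\infty\frac{\varphi_u\varphi_v}{\zeta+ik}\,dk .
\]
Shift the contour to $\mathrm{Im}\,k=-1/L$ and use (\ref{phi}). This continues $h$ analytically to $\re\zeta>-1/L$, with
\be\label{h}
|h(\zeta)-h(0)|\le\frac{2e^2L\,|\zeta|}{\re\zeta+1/L}.
\ee

Now let $u\in X$ be arbitrary, and choose a multi-soliton potential $u_0\in X$ within $\eps/3$ of $u$ on $I$. Put $J=\lceil\log_2L\rceil$. Divide $[0,1)$ into $[0,2^{-J})$ and the intervals $[2^{-i},2^{1-i})$, $i=1,\dots,J$. On each interval containing more than $r$ atoms of the measure of $u_0$ at $x=0$, replace that part of the measure by its $r$-point Gauss quadrature.

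The quadrature has positive weights and nodes in the same interval, and is exact for polynomials of degree below $2r$. It underestimates the integral of $(1-\zeta^2)^{-1}$, whose even derivatives are positive. So the new measure satisfies (\ref{class}). It defines a multi-soliton potential $u_1\in X$ with at most $r(J+1)$ non-negative atoms at $x=0$.

Consider one of the intervals, of length $w$. By (\ref{h}), $|h-h(0)|\le CL$ in the disc of radius $w$ about its midpoint. On the interval, $h$ therefore differs from its Taylor polynomial of degree $2r-1$ by at most $CL4^{-r}$. Then (\ref{compare}) gives $|\int_0^x(u_0-u_1)|\le CL4^{-r}$ for all $x\in I$. Since $|(u_0-u_1)_x|\le8$, Taylor's formula yields $|u_0-u_1|\le C\sqrt L\,2^{-r}$ on $I$ once $L4^{-r}$ is small. This is at most $\eps/3$ for some $r\le C\log(1/\eps)$.

Apply the mirror image of this construction to $u_1$ at $x=L$. We obtain a multi-soliton potential $v\in X$ within $\eps/3$ of $u_1$ on $I$. At $x=L$ it has at most $r(J+1)$ non-positive atoms, and the same positive atoms as $u_1$. The latter count the negative Dirichlet eigenvalues of $u_1$ on $(-\infty,L)$. Imposing a Dirichlet condition at $0$ shows that there are at most $r(J+1)+n(u_1;I)+1$ of them. By (\ref{stable}), $v$ has at most $n(u;I)+2r(J+1)+2$ solitons. This proves (\ref{main3}).

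\section{Conclusions and perspectives}

The bound on the mean density of a KdV soliton gas has been sharpened to an exact packing law. A gas can place $N$ solitons in an interval precisely when its length exceeds $L_N$, and the $N$-soliton potential (\ref{extremal}) achieves this. The condensate density is the leading term of the law. When the spectrum reaches zero, there is an excess of $\pi^{-2}\log2\,\log L$ solitons, which the proof traces to the spectral range $L^{-1/2}\ll\eta\ll1$. By (\ref{main2}) and (\ref{main3}), $\kappa_{cr}L+O(\log L\,\log(1/\eps))$ solitons suffice to reproduce any gas in $X_\Sp$ on such an interval to accuracy $\eps\le L^{-2}$, and the leading term cannot be reduced.

Several questions remain open. We have not identified the bounded term in (\ref{main2}), and we do not know whether the remainder in (\ref{main3}) has the optimal order. It would also be of interest to estimate how often a random gas comes close to the critical packing. Finally, the root count of Section III relies on the reality of the spectrum, so a packing law for the focusing nonlinear Schr\"odinger equation would need a different argument.

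\end{document}
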